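\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{times}
\newcommand{\sg}{\bm{\sigma}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sQ}{\mathsf{Q}}
\begin{document}
\title{Frozen Spin Canting in the Spiral Spin Liquid Model of $A$-site Spinels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The frozen state of FeAl$_2$O$_4$ has been pictured as a spin liquid that contains glassy regions. We derive a quantitative and rigorous counterpart of this picture at zero temperature, for the classical $J_1$--$J_2$ diamond lattice antiferromagnet with random exchange of small relative strength $\Delta$. For $1/8<J_2/J_1<1/6$, a typical region of linear size $C\Delta^{-2/3}$ admits no stable or metastable coplanar state, whatever the surrounding spins do. This length is sharp up to one logarithm. Every metastable state of a large sample therefore has a mean square out-of-plane moment of at least $c\Delta^{4/3}$, which cannot be confined to widely separated islands. The spectral weight of the ground state nevertheless remains concentrated within a distance of order $\Delta^{2/3}$ of the spiral surface. For larger $J_2/J_1$ the instability is proved for states with slowly varying bond angles, while for $J_2/J_1<1/8$ weak randomness leaves the collinear ground state intact.
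\end{abstract}
\maketitle

In the $A$-site spinels FeAl$_2$O$_4$, CoAl$_2$O$_4$ and MnSc$_2$S$_4$ the magnetic ions form a diamond lattice, on which the first and second neighbor couplings $J_1$ and $J_2$ compete. Bergman {\it et al.}~\cite{bergman} showed that for $J_2/|J_1|>1/8$ the classical energy is minimized by coplanar spirals whose wave vectors fill a surface. Fluctuations among them constitute the ``spiral spin liquid'', later observed in MnSc$_2$S$_4$~\cite{gao}. FeAl$_2$O$_4$ has no long-range order down to 4~K~\cite{nair14}. From remanence, nonlinear susceptibility and field-cooling measurements, Nair, Ramesh Kumar and Strydom~\cite{nair15} obtained a freezing temperature of about 11~K and inferred that glassy regions are embedded in a majority spin liquid. Those measurements leave open how large the frozen component is and how it is distributed in space.

Weak random exchange is known to freeze the pyrochlore antiferromagnet~\cite{saunders}. For the diamond lattice, Savary {\it et al.}~\cite{savary} argued that dilute impurities make ``swiss cheese'' holes in an otherwise coplanar spiral. The closest work to ours is that of C\^onsoli and Vojta~\cite{consoli}. Using linear response, they found noncoplanar oscillating textures around single defects in a spiral spin liquid. They also found a ``spiral spin glass'' numerically on the honeycomb lattice and proposed a qualitative phase diagram in three dimensions. In the present work we treat randomness on every nearest neighbor bond of the diamond lattice, with no expansion about a chosen spiral, and determine the length beyond which coplanar states cease to be stable. We are not aware of an earlier derivation of this length, or of a lower bound on the canting that holds for all metastable states.

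The lattice consists of the fcc sites $x$, with $\tau=1$, and the sites $x+\delta_b$, with $\tau=-1$. Here $\delta_0,\dots,\delta_3$ are $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. Unit vectors $\bm S_i\in\mathbb R^3$ interact through
\[
H=\sum_{n.n.}(J_1-J_2\Delta\xi_{ij})\,\bm S_i\cdot\bm S_j+J_2\sum_{n.n.n.}\bm S_i\cdot\bm S_j ,
\]
with $J_1,J_2>0$. The $\xi_{ij}\in[-1,1]$ are independent and identically distributed, with zero mean and nonzero variance. Let $\sg_i=\tau_i\bm S_i$, let $\sA$ be the adjacency matrix, and let $\Xi$ be the symmetric matrix of the $\xi_{ij}$. Up to a constant, $H=J_2\cE/2$, where
\begin{equation}
\cE=\sg\cdot K\sg,\qquad K=D^2+\Delta\Xi,\qquad D=\lambda-\sA
\end{equation}
and $\lambda=J_1/2J_2$. The eigenvalues of $D$ are $\lambda\mp|\gamma(k)|$, with $\gamma=\sum_b\zeta_b$ and $\zeta_b=e^{ik\cdot\delta_b}$. The spiral surface is $|\gamma|=\lambda$. It exists for $\lambda<4$, and we then write $\lambda=4\cos q$ with $0<q<\pi/2$. Positive constants $c,C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $\lambda$ and the law of $\xi$. Unmarked norms are Euclidean or operator norms, and $\int$ is the Brillouin zone average.

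Let $\Lambda$ be a block of $L\times L\times L$ primitive cells. We measure the noncoplanarity of a state in $\Lambda$ by its twist,
\begin{equation}
\cT=\min_{\bm n_i\perp\sg_i,\ |\bm n_i|=1}\ \sum_{\langle ij\rangle\subset\Lambda}|\bm n_i\times\bm n_j|^2 ,
\label{twist}
\end{equation}
which vanishes exactly for coplanar states. The quantity $|\bm n\times\bm n'|$ is proportional to the distance between the projectors on $\bm n$ and $\bm n'$, so it obeys the triangle inequality. Taking each $\bm n_i$ as close as possible to an arbitrary axis $\hat{\bm n}$ therefore gives
\begin{equation}
\cT\le 8\sum_{i\in\Lambda}(\hat{\bm n}\cdot\bm S_i)^2 .
\label{axis}
\end{equation}
For a bond $e=\langle ij\rangle$ put $s_e=\sg_i\cdot\sg_j$. The roughness of the bond angles is $\cR=\sum_{a,e}(s_{e+a}-s_e)^2$, where $a$ runs over the six translations $\delta_b-\delta_{b'}$, $b<b'$, and both bonds lie in $\Lambda$.

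We call a state stable in $\Lambda\setminus X$ if it is a local minimum of $\cE$ with respect to the spins in $\Lambda\setminus X$. All other spins are held fixed and are arbitrary. The set $X$ accommodates cation inversion. Vacancies and magnetic $B$-site ions of any coupling strength are allowed, provided that $X$ contains every site they touch and a dummy spin is placed on each vacancy. Our results are the following.

(A) {\it Let $J_2/J_1>1/8$. There is a constant $C_+$ such that, for small $\Delta$ and $L=\lceil C_+\Delta^{-2/3}\rceil$, the following holds with probability at least $1-e^{-cL}$. For every $X\subset\Lambda$, every state that is stable in $\Lambda\setminus X$ satisfies}
\begin{equation}
\cT+|X|+C\cR/L\ge L .
\label{A1}
\end{equation}
{\it If $1/8<J_2/J_1<1/6$, it satisfies}
\begin{equation}
\cT+|X|\ge L .
\label{A2}
\end{equation}

(B) {\it Let $J_2/J_1>1/8$ and $J_2/J_1\ne1/4$. If $L$ is large and $L\ln L\le c_-\Delta^{-2/3}$, with a suitable constant $c_-$, then with probability at least $1-1/L$ there is a coplanar state that is the unique energy minimum among all states agreeing with it outside $\Lambda$. Its bond angles are those of a $[001]$ spiral up to $O(\Delta\ln L)$.}

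(C) {\it For the same $J_2/J_1$ as in} (B){\it, take a ground state of a periodic sample whose side tends to infinity. The expected fraction of $\sum_i|\sg_i|^2$ carried by eigenvalues of $D$ outside $[-\epsilon,\epsilon]$ is asymptotically at most $C\Delta^{4/3}/\epsilon^2$.}

The scale $\Delta^{4/3}$ is familiar from a particle in a weak random potential, in one dimension~\cite{halperin} or near a ring of band minima~\cite{raikh}. That analogy does not prove (A), because the spins can rearrange and screen the randomness. We will show that part of the randomness cannot be screened.

In order to prove (A), we first extract an inequality from stability. Put $\mu_i=\sg_i\cdot(K\sg)_i$. The second variation of the energy gives
\begin{equation}
\bm t\cdot K\bm t\ge\sum_i\mu_i|\bm t_i|^2
\label{hess}
\end{equation}
for all $\bm t_i\perp\sg_i$ supported in $\Lambda\setminus X$. Fix a cutoff $0\le\chi_i\le1$ that equals 1 on the central block of side $L/2$, vanishes outside $\Lambda$ and within ten bonds of its boundary, and changes by $O(1/L)$ per bond. Write $\chi_e=\chi_i\chi_j$. Call a real positive semidefinite matrix $\Gamma$ on $\Lambda$ admissible if
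\[
\Gamma_{ii}=1,\qquad \tr(\chi D^2\chi\,\Gamma)\le C_0L ,
\]
with $C_0$ fixed by the construction below, and define
\[
\cG=\max_{\Gamma\ {\rm admissible}}\big[-\tr(\chi\Xi\chi\,\Gamma)\big].
\]

We average Eq.~(\ref{hess}) over random directions, a device taken from the study of low-rank semidefinite programs~\cite{montanari}. Let $f$ be a centered random field with covariance $\Gamma$, and let the $\bm n_i$ attain Eq.~(\ref{twist}). Take $\bm t_i=\chi_if_in_i^l\,\bm n_i$ off $X$ and $\bm t_i=0$ on $X$. Summing over the Cartesian index $l$ and averaging over $f$ yields
\[
\sum_{i,j\notin X}K_{ij}\chi_i\chi_j\Gamma_{ij}\big(1-|\bm n_i\times\bm n_j|^2\big)\ge\sum_{i\notin X}\chi_i^2\mu_i .
\]
The matrix $K$ has bounded entries and a range of two bonds, and $|\Gamma_{ij}|\le1$. Hence
\[
\sum_i\chi_i^2\mu_i\le C_0L-\Delta\cG+C(\cT+|X|).
\]
The left side equals
\[
(\chi\sg)\cdot K(\chi\sg)+\tfrac12\sum_{i,j}K_{ij}(\chi_i-\chi_j)^2\,\sg_i\cdot\sg_j .
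\]
Here the last sum is $O(L)$, and $\|D\chi\sg\|^2\ge\frac12\|\chi D\sg\|^2-CL$. With $h_e=\chi_es_e$ we arrive at
\begin{equation}
\tfrac12\|\chi D\sg\|^2+\Delta\cG\le C(\cT+|X|+L)+2\Delta\Big|\sum_e\xi_eh_e\Big| .
\label{master}
\end{equation}

Next we show that $\cG\gtrsim L^{5/2}$. The difficulty is to correlate $\Gamma$ with the bonds while keeping its diagonal exactly constant. For $\gamma(k)\neq0$ define angles by $e^{i\alpha_b}=\zeta_b\bar\gamma/|\gamma|$, and put
\[
\phi_k(x)=e^{ik\cdot x},\qquad \phi_k(x+\delta_b)=e^{ik\cdot x+i\alpha_b}.
\]
Then $\sA\phi_k=|\gamma|\phi_k$. Conversely, any four angles with $\sum_be^{i\alpha_b}=\lambda$ belong to a point $k$ of the spiral surface, given by $k\cdot(\delta_b-\delta_0)=\alpha_b-\alpha_0$.

Consider the matrix $\phi_k\phi_{k'}^\dagger$ and let $p=k-k'$. Its two diagonal entries at $x$ and $x+\delta_0$, and the sums of its two entries on each of the four bonds at $x$, are $e^{ip\cdot x}$ times the components of
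\[
F(k,k')=\big(1,\ e^{i(\alpha_0-\alpha_0')};\ e^{i\alpha_b}+e^{-i\alpha_b'}\big)\in\mathbb C^2\oplus\mathbb C^4 .
\]
We need three pairs on the surface with the same $p$ and linearly independent $F$. For small $\omega$ take
\begin{gather*}
\alpha=(\omega+q,\ \omega-q,\ \rho+\nu,\ \rho-\nu),\\
e^{i\rho}\cos\nu=(2-e^{i\omega})\cos q,\qquad 0<\nu<\pi/2,
\end{gather*}
and obtain $\alpha'$ by exchanging the first two angles. Both points lie on the surface, and $\alpha-\alpha'$ does not depend on $\omega$. At $\omega=0$ they are $k=(0,q,0)$ and $k'=(0,0,-q)$, so $p=p_*=(0,q,q)$ throughout. The sum and difference of the last two components of $F$ are $4\cos q\,(2-\cos\omega)$ and $4\cos q\sin\omega\tan\nu$, where $\nu$ is even in $\omega$. The first component is 1, so the three vectors $F$ at $\omega=0,\pm\omega_1$ are independent for small $\omega_1\neq0$.

The normal to the surface is $\nabla|\gamma|=-\sum_b\delta_b\sin\alpha_b$. At $\omega=0$ the normals at $k$ and $k'$ are nonzero and orthogonal. By the implicit function theorem, for every $p$ in a small ball $U$ around $p_*$ the curve $|\gamma(k)|=|\gamma(k-p)|=\lambda$ contains an arc of diameter at least $c$ near each of our three points. We take the arcs short enough that the three vectors $F(k,k-p)$ remain uniformly independent in their neighborhoods.

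Now use the mesh of $L^3$ wave vectors of the periodic block. For each mesh point $p\in U$, choose $\lfloor cL\rfloor$ well-spaced points on each arc, round them to distinct mesh points, and group them into triples $t=(k_1,k_2,k_3;p)$ with one point from each arc. The number of triples is of order $L^4$. All wave vectors $k_r$ and $k_r-p$ lie within $O(1/L)$ of smooth patches of the surface, so their number is $d\lesssim L^2$. For each triple, choose a unit vector $y\in\mathbb C^3$ that solves two linear equations, so that
\[
\sum_ry_rF(k_r,k_r-p)=(0,0;F_t).
\]
Uniform independence gives $c\le|F_t|\le C$.

Let $\Phi$ be the matrix with the $d$ columns $\phi_k$, and let $E_t=\sum_ry_r|k_r\rangle\langle k_r-p|$. Then $\Phi E_t\Phi^\dagger$ has zero diagonal, and
\[
\beta_t\equiv\tr(\chi\Xi\chi\,\Phi E_t\Phi^\dagger)=\sum_{e=(x,b)}\chi_e\xi_e\,e^{ip\cdot x}F_{t,b}.
\]
Set $Z=\sum_t\bar\beta_tE_t$ and $G=\sum_t|\beta_t|^2$, and define
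\begin{equation}
\Gamma=\frac1d\,{\rm Re}\ \Phi\Big(1-\frac{Z+Z^\dagger}{2\|Z\|}\Big)\Phi^\dagger .
\end{equation}
Ratios with denominator $\|Z\|$ are read as zero if $Z=0$. The bracket lies between 0 and 2, and $\|D\chi\phi_k\|^2\lesssim L$, so $\Gamma$ is admissible. The identity in the bracket contributes a term of zero mean to $\tr(\chi\Xi\chi\Gamma)$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\E\,\cG\ge\frac1d\,\E\frac{G}{\|Z\|}\ge\frac{(\E\sqrt G)^2}{d\ \E\|Z\|}.
\label{ratio}
\end{equation}
Independence of the bonds gives $\E|\beta_t|^2\gtrsim L^3$ and $\E|\beta_t|^4\lesssim L^6$. Thus $\E G\gtrsim L^7$ and $\E G^2\lesssim L^{14}$, and H\"older's inequality yields $(\E\sqrt G)^2\ge(\E G)^3/\E G^2\gtrsim L^7$.

To bound $\E\|Z\|$ we pass to Gaussian variables. By Jensen's inequality, the mean of a convex function of independent centered variables in $[-1,1]$ does not decrease when they are replaced by random signs, and these by standard Gaussians times $\sqrt{\pi/2}$. We apply this to the $\chi_e\xi_e$, with $x$ running over all $L^3$ cells. For a centered Gaussian $d\times d$ matrix, Bandeira, Boedihardjo and van Handel~\cite{bbvh} proved
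\[
\E\|Z\|\lesssim s+v\ln^{3/2}d .
\]
Here $s^2=\max(\|\E ZZ^\dagger\|,\|\E Z^\dagger Z\|)$, and $v^2$ is the norm of the $d^2\times d^2$ matrix $\E Z_{kk'}\bar Z_{ll'}$.

Each entry of our matrix belongs to at most one triple and has variance $O(L^3)$. Entries with different $k-k'$ are uncorrelated, by orthogonality of plane waves. Hence $\E ZZ^\dagger$ and $\E Z^\dagger Z$ are diagonal, and $s^2\lesssim dL^3\lesssim L^5$. The covariance matrix splits into blocks of size $O(L)$, so $v^2\lesssim L^4$. It follows that $\E\|Z\|\lesssim L^{5/2}$, and Eq.~(\ref{ratio}) gives $\E\,\cG\gtrsim L^{5/2}$.

A convex $\ell$-Lipschitz function of the $\xi_e$ deviates from its mean by more than $t$ with probability at most $Ce^{-ct^2/\ell^2}$~\cite{talagrand}. For $\cG$ we have $\ell\lesssim L^{3/2}$. Therefore
\begin{equation}
\cG\ge cL^{5/2}
\label{gain}
\end{equation}
except with probability $Ce^{-cL^2}$.

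The last term of Eq.~(\ref{master}) is the energy that the state has already gained from the randomness. For a field on the bonds define
\[
|h|_g^2=\sum_{a,e}|h_{e+a}-h_e|^2=\int g\,|\hat h|^2 ,
\]
where $\hat h_b=\sum_xe^{-ik\cdot x}h_{(x,b)}$ and
\[
g=\sum_{b<b'}|\zeta_b-\zeta_{b'}|^2=16-|\gamma|^2 .
\]
Let $W^2=\int|\hat\xi|^2/(g+L^{-2})$, with $\xi$ restricted to the bonds of $\Lambda$. The function $g$ vanishes only at $k=0$, and quadratically, so in three dimensions $\E W^2\lesssim L^3$. Since $W$ is convex and $L$-Lipschitz, $W\lesssim L^{3/2}$ except with probability $Ce^{-cL}$. On this event the Cauchy--Schwarz inequality gives, for all states at once,
\begin{equation}
\Big|\sum_e\xi_eh_e\Big|\lesssim L^{3/2}\big(|h|_g^2+L\big)^{1/2}.
\label{dual}
\end{equation}

Now $|h|_g^2\lesssim\cR+L$. If $\cR\le c'L^2$ with $c'$ small, the last term of Eq.~(\ref{master}) is at most $\Delta\cG/2$ for large $L$. In that case
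\[
\cT+|X|\ge c\Delta L^{5/2}-CL\ge(cC_+^{3/2}-C)L ,
\]
which exceeds $L$ for large $C_+$. If instead $\cR>c'L^2$, Eq.~(\ref{A1}) holds with $C=1/c'$. This proves Eq.~(\ref{A1}).

For $3<\lambda<4$ the roughness can be eliminated. We claim that every state, stable or not, obeys the rigidity estimate
\begin{equation}
|h|_g^2\lesssim\mathcal N\equiv\|\chi D\sg\|^2+\cT+L .
\label{rigid}
\end{equation}
The proof is a lattice div--curl argument for the spin current. Related variables have been used for clean planar models in two dimensions~\cite{cicalese}.

Orient the bonds from $\tau=1$ to $\tau=-1$ and put
\[
\bm I_e=\sg_i\times\sg_j,\qquad\bm\Theta_e=\varphi(|\bm I_e|)\,\bm I_e/|\bm I_e| .
\]
Here $\varphi(r)=\arcsin r$ for $r^2\le0.99$, continued along its tangent beyond. The map $\bm I\mapsto\bm\Theta$ is Lipschitz, and $\bm\Theta-\bm I$ is the gradient of a convex function of $\bm I$. Consequently
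\begin{equation}
(\bm\Theta-\bm\Theta')\cdot(\bm I-\bm I')\ge|\bm I-\bm I'|^2 .
\label{mono}
\end{equation}
Let $r_i=|(D\sg)_i|$. The divergence of $\bm I$ at $i$ is $-\sg_i\times(D\sg)_i$, which has length at most $r_i$. The circulation of $\bm\Theta$ around a hexagon satisfies
\begin{equation}
|{\rm curl}\,\bm\Theta|\lesssim\varrho\equiv\sum r_i+\sum|\bm n_i\times\bm n_j| ,
\label{curl}
\end{equation}
where the sums run over its sites and bonds.

To verify Eq.~(\ref{curl}), call a site good if $r_i\le r_0=(\lambda-3)/2$. For distinct neighbors $j,j'$ of a good site, the triangle inequality gives
\[
|\lambda\sg_i-\sg_j|\le3+r_0<\lambda,\qquad|\sg_j+\sg_{j'}|\ge1+r_0 .
\]
Thus $\sg_i\cdot\sg_j>1/8$, and the angle between $\sg_j$ and $\sg_{j'}$ is less than $2\pi/3$ by a fixed margin. Since $\bm\Theta$ is bounded, we may assume that $\varrho$ is small. All six sites are then good, and their spins lie within $O(\varrho)$ of one plane. Projecting them on this plane and normalizing changes $\bm\Theta$ by $O(\varrho)$. For the projected spins, $\bm\Theta_e$ is the signed bond angle times the normal. The six angles add up to a multiple of $2\pi$. They also form three consecutive pairs, each with a sum of modulus less than $2\pi/3$. Their total is therefore zero, which proves Eq.~(\ref{curl}).

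For $\tilde{\bm I}_e=\chi_e\bm I_e$ and $\tilde{\bm\Theta}_e=\chi_e\bm\Theta_e$ we now have
\[
\|{\rm div}\,\tilde{\bm I}\|^2+\|{\rm curl}\,\tilde{\bm\Theta}\|^2\lesssim\mathcal N .
\]
At fixed $k\ne0$, each Cartesian component of a bond field is a vector $V\in\mathbb C^4$. Split it into $V_\parallel$, in the span of $\bm 1=(1,1,1,1)$ and $\zeta=(\zeta_b)$, and the orthogonal part $V_\perp$. The Gram matrix of $\bm1$ and $\zeta$ has eigenvalues $4\pm|\gamma|$ and determinant $g$. The divergences on the two sublattices are $\langle\bm1,V\rangle$ and $-\langle\zeta,V\rangle$, so
\[
g|V_\parallel|^2\le8\,|{\rm div}\,V|^2 .
\]
The hexagon with steps $\delta_b,-\delta_{b'},\delta_{b''},-\delta_b,\delta_{b'},-\delta_{b''}$ has, up to a phase, the circulation
\[
V_b(\zeta_{b'}-\zeta_{b''})+V_{b'}(\zeta_{b''}-\zeta_b)+V_{b''}(\zeta_b-\zeta_{b'}).
\]
These are the four $3\times3$ minors of the matrix $(\bm1,\zeta,V)$. By the Cauchy--Binet formula, $g|V_\perp|^2=|{\rm curl}\,V|^2$.

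In the inner product belonging to $|\cdot|_g$ we therefore obtain
\begin{align*}
\langle\tilde{\bm I},\tilde{\bm\Theta}\rangle_g&=\langle\tilde{\bm I}_\parallel,\tilde{\bm\Theta}\rangle_g+\langle\tilde{\bm I},\tilde{\bm\Theta}_\perp\rangle_g\\
&\lesssim\sqrt{\mathcal N}\,\big(|\tilde{\bm\Theta}|_g+|\tilde{\bm I}|_g\big).
\end{align*}
Moving $\chi$ through a lattice difference produces an error $O(1/L)$ on $O(L^3)$ bonds. Hence Eq.~(\ref{mono}) gives $\langle\tilde{\bm I},\tilde{\bm\Theta}\rangle_g\ge\frac12|\tilde{\bm I}|_g^2-CL$, and the Lipschitz property gives $|\tilde{\bm\Theta}|_g^2\lesssim|\tilde{\bm I}|_g^2+L$. Together these imply $|\tilde{\bm I}|_g^2\lesssim\mathcal N$. Finally,
\[
s_e=\big[1-\min(|\bm I_e|^2,0.99)\big]^{1/2}+O(r_i),
\]
because the error vanishes when $i$ is good and is bounded otherwise. The first term is Lipschitz in $\bm I_e$, and Eq.~(\ref{rigid}) follows.

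By Eqs.~(\ref{dual}) and (\ref{rigid}), the last term of Eq.~(\ref{master}) is at most $\mathcal N/2+C\Delta^2L^3$. The terms $\|\chi D\sg\|^2$ cancel, and Eq.~(\ref{gain}) leaves
\[
\cT+|X|\ge c\Delta L^{5/2}-CL-C\Delta^2L^3 .
\]
We choose $C_+$ large and then let $\Delta$ be small. Since $\Delta^2L^3$ stays bounded while $L$ grows, Eq.~(\ref{A2}) follows. This completes the proof of (A).

We turn to (B), which shows that the length in (A) cannot be substantially reduced. Since $\sum_b\sin\alpha_b=0$, the normal $\nabla|\gamma|$ vanishes only if all $\sin\alpha_b$ do. On the spiral surface this requires $\lambda=2$, which is excluded. The shell $\big||\gamma|-\lambda\big|\le\epsilon$ can thus be covered by a fixed number of patches, each with thickness $O(\epsilon)$ along one primitive reciprocal direction. In particular,
\begin{equation}
(D^2+\epsilon^2)^{-1}_{ii}\lesssim1/\epsilon .
\label{green}
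\end{equation}
If $f$ is supported in $\Lambda$, the maximum of $|\hat f|^2$ along such a direction is at most $L$ times its mean. The shell then carries a fraction $O(\epsilon L)$ of $\|f\|^2$. Taking $\epsilon=c/L$, and then using Eq.~(\ref{green}), gives
\begin{equation}
\|f\|\lesssim L\|Df\|,\qquad\|f\|_\infty\lesssim L^{1/2}\|Df\| .
\label{poin}
\end{equation}

We first construct a coplanar equilibrium with angles $\theta_i=qz_i+u_i$, where $z_i$ is the height of site $i$. Orient the bonds upward and let $w=\nabla u$ be the bond differences. Define $\sM=4-\sA=\nabla^{T}\nabla$ and $(\sT u)_i=\sum_{j\sim i}(z_j-z_i)u_j$. Then
\begin{equation}
e^{-i\theta}De^{i\theta}=(\sin q\,\sT+i\cos q\,\sM)u+O(w^2).
\label{lin}
\end{equation}
Up to a constant the energy is
\begin{gather*}
u\cdot\cL u-2\Delta\sin q\sum_e\xi_ew_e+N(w),\\
\cL=\sin^2\!q\ \sT^{T}\sT+\cos^2\!q\ \sM^2 ,
\end{gather*}
where $N$ is a sum of smooth local terms of size $O(|w|^3+\Delta w^2)$. In $N$ and in the sum over $e$ we retain only terms that involve a spin of $\Lambda$. This does not alter the equilibrium equations in $\Lambda$.

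The operator $\cL$ describes the smectic-like elasticity noted in Ref.~\cite{savary}. To invert it, we work in a cube of side $O(L)$, made of cubic cells and containing $\Lambda$ well inside. We take $u$ periodic in the horizontal directions and antiperiodic in the vertical one, so that $|k_z|\gtrsim1/L$. At fixed $k$, the eigenvalues of $\sM$ are $m=4\mp|\gamma|$, and $\sT^T\sT$ is the scalar $|\gamma_z|^2$, where
\[
\gamma_z=\sum_b\delta_b^z\zeta_b,\qquad{\rm Im}\,\gamma_z=4\cos k_x\cos k_y\sin k_z .
\]
The smaller $m$ is of order $|k|^2$, and $\cL\gtrsim k_z^2+|k|^4$. The symbol of $\sB=\nabla\cL^{-1}\nabla^T$ is therefore $O\big(1/(|k_z|+|k|^2)\big)$. Taking its maximum, and summing its square over the mesh, gives
\[
\|\sB j\|\lesssim L\|j\|,\qquad\|\sB j\|_\infty\lesssim\sqrt{\ln L}\,\|j\| .
\]
The equilibrium equations become
\begin{equation}
u=\cL^{-1}\nabla^T(\Delta\sin q\,\xi+j),\qquad j=-\tfrac12\,\partial N/\partial w .
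\label{fix}
\end{equation}

Put $\kappa=C_1\Delta\ln L$ and $\vartheta=\Delta(L\ln L)^{3/2}\le c_-^{3/2}$. The rows of $\sB$ have squared norm $O(\ln L)$. For large $C_1$, Hoeffding's inequality and a union bound give $\|\Delta\sB\xi\|_\infty\le\kappa$, except with probability $1/(2L)$. On the ball $\|j\|\le C_2\kappa^2L^{3/2}$ we have $\|\sB j\|_\infty\lesssim\vartheta\kappa$, so $\|w\|_\infty\le2\kappa$ if $c_-$ is small. Then $\partial N/\partial w$ has $O(L^3)$ entries of size $O(\kappa^2)$, and for suitable $C_2$ the map $j\mapsto-\frac12\partial N/\partial w$ preserves the ball. Its Lipschitz constant is $O(\kappa L)=O(\vartheta)$, so it has a fixed point.

The resulting state satisfies $(K\sg)_i=\mu_i\sg_i$ in $\Lambda$. If $\sg+\bm f$ is another state with $\bm f$ supported in $\Lambda$, then $2\sg_i\cdot\bm f_i=-|\bm f_i|^2$, and hence
\begin{equation}
\cE(\sg+\bm f)-\cE(\sg)=\|D\bm f\|^2+\bm f\cdot(\Delta\Xi-\mu)\bm f .
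\label{cert}
\end{equation}
This is the Luttinger--Tisza argument with site-dependent multipliers~\cite{lyons}. It remains to bound the last term by $\frac12\|D\bm f\|^2$, which can be done for each Cartesian component $f$ separately.

Applying $e^{-i\theta}De^{i\theta}$ to Eq.~(\ref{lin}) and taking the real part gives
\begin{multline*}
\mu_i=\sin q\cos q\,[(\sM\sT+\sT\sM)u]_i\\+\Delta\cos q\sum_{j\sim i}\xi_{ij}+O(\kappa^2).
\end{multline*}
Multiplication of the $2\times2$ symbols shows that $\sM\sT+\sT\sM=2\sT\sM+\tau\sQ$, where $\sQ$ has the scalar symbol $-8\sin2k_x\sin2k_y$. With $\psi=\sQ u$, the staggered part can be rewritten by the identity
\begin{multline*}
\lambda\sum_i\tau_i\psi_if_i^2=\sum_i\tau_i\psi_if_i(Df)_i\\+\sum_{\langle ij\rangle}\tau_i(\psi_i-\psi_j)f_if_j .
\end{multline*}
Since $\|\psi\|_\infty\lesssim\kappa$, the first sum on the right is $O(\kappa L)\|Df\|^2$ by Eq.~(\ref{poin}). The operators $\sT\sM\cL^{-1}\nabla^T$ and $\nabla\sQ\cL^{-1}\nabla^T$ are bounded uniformly in $L$. Indeed, their singular values are $|\gamma_z|m^{3/2}/\cL$ and $|\sQ|m/\cL$, while $\cL\gtrsim|\gamma_z|m+m^2$ and $|\sQ|\lesssim m$. Inserting Eq.~(\ref{fix}), we find
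\[
f\cdot(\Delta\Xi-\mu)f=\sum_{(ij)}(V_{ij}+V'_{ij})f_if_j+O(\vartheta)\|Df\|^2 .
\]
Here $(ij)$ runs over the sites ($i=j$) and bonds of $\Lambda$. The array $V$ is the image of $\Delta\xi$ under a deterministic linear map of norm $O(1)$, and the array $V'$ has Euclidean norm $O(\kappa^2L^{3/2})$. By Eq.~(\ref{poin}), $V'$ contributes $O(\kappa^2L^3)\|Df\|^2=O(\vartheta^2)\|Df\|^2$.

To treat $V$, equip the functions on $\Lambda$ with the Hilbert norm $\|f\|_D=\|Df\|$, and let $P_{ij}$ be the symmetric operator that represents the form $f_if_j$. Equation~(\ref{poin}) gives $\|P_{ij}f\|_D^2\lesssim L(f_i^2+f_j^2)$, and hence $\sum P_{ij}^2\lesssim L^3$. We can therefore write
\[
\sum_{(ij)}V_{ij}P_{ij}=\sum_e\xi_eR_e,\qquad s^2\equiv\Big\|\sum_eR_e^2\Big\|\lesssim\Delta^2L^3 ,
\]
with deterministic symmetric $R_e$. By the matrix Hoeffding inequality~\cite{tropp}, such a sum in dimension $n$ has norm above $t$ with probability at most $2ne^{-t^2/8s^2}$. With $n=2L^3$, its norm is $O(\Delta L^{3/2}\sqrt{\ln L})=O(\vartheta)$, except with probability $1/(2L)$. For small $c_-$, the right side of Eq.~(\ref{cert}) is then at least $\frac12\|D\bm f\|^2$, which is positive unless $\bm f=0$. This proves (B).

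The same identity settles the N\'eel regime $\lambda>4$. For constant $\sg$, the right side of Eq.~(\ref{cert}) equals
\[
\|\sM\bm f\|^2+\sum_{\langle ij\rangle}\big[2(\lambda-4)-\Delta\xi_{ij}\big]\,|\bm f_i-\bm f_j|^2 .
\]
The collinear state thus remains an exact ground state, in regions of any size, whenever $\Delta\le2(\lambda-4)$.

For (C), consider a periodic sample of $n$ sites. A spiral whose allowed wave vector is closest to the surface has mean energy $o(n)$. The ground state therefore satisfies
\[
\tfrac12\E\|D\sg\|^2\le o(n)+\E\max_{\sg}\big[-\Delta\sg\cdot\Xi\sg-\tfrac12\|D\sg\|^2\big].
\]
The maximum is convex in $\xi$, so we may again pass to Gaussian variables. The Sudakov--Fernique inequality~\cite{adler} states that, of two Gaussian processes with equal means, the one with larger mean square increments has the larger expected maximum. Since $\sum_e(s_e-s_e')^2\le8\|\sg-\sg'\|^2$, we may replace $-\Delta\sg\cdot\Xi\sg$ by $C\Delta\,\bm b\cdot\sg$, with independent standard Gaussian vectors $\bm b_i$. Using $\|\sg\|^2=n$ and completing the square bounds the maximum by
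\[
\tfrac12\epsilon_0^2n+C\Delta^2\,\bm b\cdot(D^2+\epsilon_0^2)^{-1}\bm b
\]
for any $\epsilon_0>0$. With $\epsilon_0=\Delta^{2/3}$, Eq.~(\ref{green}) gives $\limsup\E\|D\sg\|^2/n\lesssim\Delta^{4/3}$. Markov's inequality now yields (C).

These results describe the frozen states of a macroscopic sample with $1/8<J_2/J_1<1/6$. Divide it into blocks of the size given in (A). The favorable events (\ref{gain}) and (\ref{dual}) are independent from block to block, so they occur in all but an exponentially small fraction of the blocks. Suppose that inversion affects a fraction $O(\eta)$ of the sites. Equations~(\ref{axis}) and (\ref{A2}) show that, with probability tending to one as $n\to\infty$,
\begin{equation}
\frac1n\sum_i(\hat{\bm n}\cdot\bm S_i)^2\ge c\Delta^{4/3}-C\eta
\label{bulk}
\end{equation}
for every local energy minimum and every axis $\hat{\bm n}$.

The axis may even be chosen separately in each block, so Eq.~(\ref{bulk}) is not an effect of large domains with different spiral planes. The bound holds however the state was prepared, which matters in a magnet with strong history dependence. A regular response linear in $\Delta$ would give only $\Delta^2$. Moreover, if a favorable block without inversion is surrounded by coplanar spins, its ground state cannot lie in their plane. Reflection in that plane then produces a second ground state.

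The comparison with FeAl$_2$O$_4$ is qualitative. Reference~\cite{nair14} reports a small inversion, $\eta=0.02(3)$, and tentatively places the compound between MnAl$_2$O$_4$ and CoAl$_2$O$_4$, for which it quotes $J_2/J_1\approx0.09$ and $0.17$. We know of no measurement that puts it inside our window, and the model omits the orbital moment of Fe$^{2+}$. The results are asymptotic in $\Delta$ and concern zero temperature. They do not establish a thermodynamic glass transition, give its exponents, or exclude Bragg peaks coexisting with the canting. They also leave open the limit of isolated impurities with $\Delta=0$ studied in Ref.~\cite{savary}, and whether an upper bound matches Eq.~(\ref{bulk}).

In conclusion, for $1/8<J_2/J_1<1/6$ weak random exchange introduces a length of order $\Delta^{-2/3}$, determined here up to a logarithm. Smaller regions can hold a coplanar spiral, while larger ones typically hold no stable coplanar state of any kind. The inverse of the same length bounds the broadening of the spiral surface in the ground state. In this model, spectral weight near the spiral surface and frozen canting thus belong to a single state, and the canting extends throughout the sample instead of forming isolated regions in a coplanar matrix.

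\end{document}
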